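\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
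\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Optimal approximation orders for amplitude equations\\ of SPDEs with fractional additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider SPDEs with a cubic nonlinearity and additive fractional noise of Hurst parameter $H\in(0,1)$, at distance $\eps^2$ from a change of stability. We determine how accurately they are described by an amplitude equation together with a fast Ornstein--Uhlenbeck process. The optimal order of the usual approximation is $\min\{1+4H,3\}$. An explicit shift of the linear term in the amplitude equation raises it to $\min\{2+4H,3\}$, with a logarithmic factor at $H=1/4$, and this is again optimal. If the noise on the dominant modes is nondegenerate, order $3$ is nevertheless attained for every $H$, provided that the approximation is driven by a suitable second fractional Brownian motion with the same law. We construct this process by a measure preserving flow on Wiener space. The bounds hold in all moments, with no loss in the exponent.
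\end{abstract}

\section{Introduction}

The purpose of this paper is to find the exact order of the approximation by amplitude equations for SPDEs of the form
\begin{equation}\label{spde}
\mathrm{d}u=(Lu+\eps^2Au+\cF(u))\dd t+\eps^{2H+1}\dd W(t),\qquad u(0)=u_0,
\end{equation}
in a Hilbert space $X$. Here $W$ is a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$ and $\cF$ is cubic. The operator $L$ has a finite-dimensional kernel $\cN$ and is stable on its complement. We write $P_c$ and $P_s$ for the two projections. A typical case is the Swift--Hohenberg equation, where $L=-(1+\partial_x^2)^2$, $A=\nu\,\mathrm{Id}$ and $\cF(u)=-u^3$.

Bl\"omker and Neam\c tu \cite{BN} proved that on time intervals of length $T_0\eps^{-2}$, with high probability,
\[
u(t)\approx\psi^0(t)=\eps a^0(\eps^2t)+\eps^{2H+1}\psi_s(t).
\]
The amplitude $a^0$ solves an SDE in $\cN$ and $\psi_s$ is a fractional Ornstein--Uhlenbeck process. Their error bound is $\eps^{3-\kappa}$ for $H\ge1/2$ and $\eps^{(1+H)/(1-H)-\kappa}$ for $H<1/2$, with $\kappa>0$ arbitrarily small. To our knowledge this is the best bound available. It leaves open whether the order $3$ of the Brownian case \cite{BH} can be reached for rough noise.

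We answer this question. Let $\psi^K$ be the approximation obtained by adding to the amplitude equation the linear term $\eps^{4H}Ka$, with the explicit operator $K$ from \eqref{K}. The errors are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $H<\frac14$ & $H=\frac14$ & $\frac14<H<\frac12$ & $H\ge\frac12$\\ \hline
$\psi^0$, bound of \cite{BN} & $\eps^{\frac{1+H}{1-H}-\kappa}$ & $\eps^{\frac53-\kappa}$ & $\eps^{\frac{1+H}{1-H}-\kappa}$ & $\eps^{3-\kappa}$\\
$\psi^0$, Theorem \ref{thm:approx} & $\eps^{1+4H}$ & $\eps^2$ & $\eps^{1+4H}$ & $\eps^3$\\
$\psi^K$, Theorem \ref{thm:approx} & $\eps^{2+4H}$ & $\eps^3|\ln\eps|^{1/2}$ & $\eps^3$ & $\eps^3$\\
$\psi^K$ driven by $\hat W$, Theorem \ref{thm:three} & $\eps^3$ & $\eps^3$ & $\eps^3$ & $\eps^3$
\end{tabular}
\end{center}
In the last row $\hat W$ is a function of $W$ with the same law as $W$. Thus the laws of $u$ and $\psi^K$ are within distance of order $\eps^3$ for all $H$. For $H\le1/4$ this row needs a nondegenerate noise $P_cW$. Theorem~\ref{thm:opt} shows that every entry of the last three rows is sharp, and that for $H<1/4$ the last row fails when $P_cW=0$. We allow more initial data and more noises than \cite{BN}. In particular, $W$ need not be of trace class in $X$, and its covariance need not commute with $L$ or $P_c$.

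There are two difficulties. The first is to average products of the rough amplitude and the fast process, which are in general correlated. The amplitude differs from its driving noise by a Lipschitz function. We use this to reduce the averaging to finitely many Wick polynomials, whose variances can be estimated sharply. The second difficulty arises for $H\le1/4$, where the centered fluctuation of these products contributes more than $\eps^3$ to the error. We show that it agrees, up to order $\eps^3$, with a divergence free vector field on Wiener space. The flow of this field absorbs the fluctuation into the noise without changing the law of the noise.

Concerning related work, a linear term created by fast modes is known from degenerate Brownian forcing, where it appears at leading order \cite{BM}. For fractional noise, a first order approximation was used in \cite{BB1} to study finite-time Lyapunov exponents. Moment and Wasserstein estimates for Brownian noise are given in \cite{BB2}. Averaging for slow-fast systems with fBm was developed in \cite{HL}, and a drift generated by a fast fractional Ornstein--Uhlenbeck process was found for the Navier--Stokes equations with $1/3<H<1/2$ in \cite{LT}. Our threshold $H=1/4$ has the same origin as the blow-up of the variance of the L\'evy area of fBm, see \cite{CQ,Ha}.

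Two ideas in the proof of Theorem~\ref{thm:three} come from elsewhere. Improving a strong rate by coupling with a different copy of the noise was used by Davie \cite{Da} for numerical schemes. Flows on Wiener space go back to Cruzeiro \cite{Cr}, and the measure preserving ones generated by antisymmetric operators were studied by Hu, \"Ust\"unel and Zakai \cite{HUZ}.

The process $\hat W$ depends on $\eps$ and $u_0$, and our construction is not adapted. We leave open whether an adapted choice exists. We also do not treat times beyond $T_0\eps^{-2}$.

Section~\ref{s:fbm} recalls the Gaussian tools. Section~\ref{s:ass} lists the assumptions and explains the orders formally, and Section~\ref{s:main} contains the theorems and their proofs. Three appendices deal with deterministic integrals, the stochastic convolution and flows on Wiener space.

\section{Fractional Brownian motion}\label{s:fbm}

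Covariances are regarded as elements of the projective tensor product of Hilbert spaces, with the trace norm $\|\cdot\|_1$. A bounded multilinear map $\cB$ can be applied to such a tensor $\Sigma$ in two of its arguments. For example, $\cB(y,\E[U\otimes U'])=\E\cB(y,U,U')$ and $\|\cB(y,\Sigma)\|\le\|\cB\|\|y\|\|\Sigma\|_1$.

\begin{definition}
Let $Q\ge0$ be of trace class on a separable Hilbert space $Y$. A $Q$-fBm is a continuous centered Gaussian process $(W(t))_{t\in\R}$ in $Y$ with
\[
\E[W(t)\otimes W(s)]=\mathsf c(t,s)Q,\qquad \mathsf c(t,s)=\tfrac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H}).
\]
\end{definition}

Taking two-sided time is no restriction. Throughout we put
\[
\delta=\eps^2,\qquad\sigma=\eps^{2H},\qquad w(T)=\sigma W(T/\delta).
\]
By self-similarity $w$ is again a $Q$-fBm. We write its Gaussian space as an isonormal process $\{\xi(h):h\in\fH\}$ and fix an orthonormal basis $(h_n)$ of $\fH$. The Cameron--Martin path of $h\in\fH$ is $\iota h(T)=\E[w(T)\xi(h)]$. It satisfies
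\begin{equation}\label{CM}
\iota h(0)=0,\qquad \|\iota h(T)-\iota h(S)\|_Y\le C|T-S|^H\|h\|.
\end{equation}
Let $D$ be the Malliavin derivative, so that $D_h$ differentiates in the direction $\iota h$, and put $D_n=D_{h_n}$. Its adjoint $D^*$ is the divergence, and $D^*(Fh)=F\xi(h)-D_hF$. We use the following facts from \cite[Chapter 1]{Nu}.

\begin{proposition}\label{p:gauss}
Let $p\in[2,\infty)$ and let $\mathcal E$ be a separable Hilbert space.
\begin{itemize}
\item[1)] [Hypercontractivity.] If $F$ is an $\mathcal E$-valued element of the sum of the Wiener chaoses of order at most $3$, then $\|F\|_{L^p}+\|DF\|_{L^p}\le C_p\|F\|_{L^2}$.
\item[2)] [Meyer's inequality.] If $F$ belongs to the Sobolev space $\mathbb D^{1,p}(\mathcal E\otimes\fH)$, then $\|D^*F\|_{L^p}\le C_p(\|F\|_{L^p}+\|DF\|_{L^p})$. Here tensors carry the Hilbert--Schmidt norm. Polynomials in finitely many $\xi(h_n)$ are dense in $\mathbb D^{1,p}$.
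\item[3)] [Decoupling.] Let $U_1,\dots,U_d$ be jointly Gaussian centered processes and $\cB$ a bounded $d$-linear form. Denote by $\wick{\cB(U_1,\dots,U_d)}$ the projection onto the $d$-th chaos. If $U_i^{(i)}$ are mutually independent copies of the $U_i$ and $\phi$ is deterministic, then
\[
\E\Big|\int\phi\,\wick{\cB(U_1,\dots,U_d)}\dd\tau\Big|^2\le d!\,\E\Big|\int\phi\,\cB(U_1^{(1)},\dots,U_d^{(d)})\dd\tau\Big|^2.
\]
\end{itemize}
\end{proposition}
Part 3) expresses that symmetrizing a chaos kernel does not increase its norm.

\section{Notations and assumptions}\label{s:ass}

We fix a separable Hilbert space $X$ and a time $T_0>0$, and take $\eps\in(0,1/2]$. The norms $\|\cdot\|_\infty$ and $\|\cdot\|_{C^\gamma}$ refer to the interval $[0,T_0]$, with $C^1$ standing for the Lipschitz norm. Constants never depend on $\eps$.

\begin{assumptions}[Operator $L$]\label{a:L}
$L$ generates an analytic semigroup on $X$ and $\cN=\ker L$ is finite-dimensional. The orthogonal projection $P_c$ onto $\cN$ commutes with the semigroup, and $\|e^{tL}P_s\|\le Ce^{-\mu t}$ for $P_s=\mathrm{Id}-P_c$ and some $\mu>0$.
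\end{assumptions}

Let $X^{-\alpha}$ be the completion of $X$ in the norm $\|(1-L)^{-\alpha}\cdot\|$. After decreasing $\mu$ we have $\|e^{tL}P_s\|_{\cL(X^{-\alpha},X)}\le Ct^{-\alpha}e^{-\mu t}$.

\begin{assumptions}[Drift]\label{a:F}
For some $\alpha\in[0,1)$, the map $A:X\to X^{-\alpha}$ is bounded and linear, and $\cF:X^3\to X^{-\alpha}$ is bounded, trilinear and symmetric. We write $\cF(u)=\cF(u,u,u)$, $A_c=P_cA$ and $\cF_c=P_c\cF$, and require
\begin{equation}\label{sign}
\langle\cF_c(y,y,y'),y'\rangle\le0\qquad\text{for all }y,y'\in\cN.
\end{equation}
\end{assumptions}

\begin{assumptions}[Noise]\label{a:W}
$W$ is a $Q$-fBm in $Y=X^{-\theta}$ for some $\theta\in[0,H)$.
\end{assumptions}

These assumptions are in force from now on. They are implied by those of \cite{BN}, where $\theta=0$. We put $b=P_cw$ and $Q_c=\E[b(1)\otimes b(1)]$. Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $Q_c$ in $\cN$, with eigenvalues $q_i\ge0$.

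\begin{definition}
We write $F_\eps=\cO(f_\eps)$ if $\limsup_{\eps\to0}f_\eps^{-1}\|F_\eps\|_{L^p(\Omega)}<\infty$ for every $p<\infty$. For a path this refers to the norm $\|\cdot\|_\infty$. The relation holds \emph{on} an event if it holds after multiplication by its indicator.
\end{definition}

Put $k(r)=-Le^{rL}P_s$, so that $\|k(r)\|_{\cL(Y,X)}\le Cr^{-1-\theta}e^{-\mu r}$. The stationary fractional Ornstein--Uhlenbeck process and its rescaling are
\[
Z(t)=\int_0^\infty k(r)\big(W(t)-W(t-r)\big)\dd r,\qquad z(T)=\sigma Z(T/\delta).
\]
The stochastic convolution $W_L(t)=\int_0^te^{(t-s)L}\dd W(s)$ is defined through integration by parts. It equals $P_cW(t)+Z(t)-e^{tL}Z(0)$. We introduce
\[
R(t)=\E[Z(t)\otimes Z(0)],\qquad
\Phi(t)=\frac12\int_0^\infty\big(|t-r|^{2H}-|t|^{2H}\big)(\mathrm{Id}\otimes k(r))Q\dd r
\]
and $\Phi_\eps(T)=\sigma^2\Phi(T/\delta)$. Inserting the covariance of $W$ gives
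\begin{equation}\label{cross}
\E[w(T)\otimes z(S)]=\Phi_\eps(S-T)-\Phi_\eps(S).
\end{equation}
A superscript $c$ on $\Phi$ means that $P_c$ is applied to the first factor. The correction operator is
\begin{equation}\label{K}
Ky=3\cF_c(y,R(0))+6\cF_c(y,\Phi^c(0)),\qquad y\in X.
\end{equation}
Its second term vanishes if $P_cW$ and $P_sW$ are independent. Finally, let $G(y)=A_cy+\cF_c(y)$, $G_\eps=G+\sigma^2K$, $G_0=G$ and
\[
r_\eps=\begin{cases}\eps^{1+4H},&H<1/4,\\ \eps^2|\ln\eps|^{1/2},&H=1/4,\\ \eps^2,&H>1/4.\end{cases}
\]

\paragraph{Formal derivation of the main results.}
On the slow time-scale $T=\delta t$, the stable part of $u/\eps$ is close to $z$. The dominant part $x$ therefore approximately solves $\mathrm dx=G(x+z)\dd T+\mathrm db$. The mean effect of $z$ on the drift is $\sigma^2Kx$. It comes from the variance of $z$ and from its correlation with $b$. Neglecting it causes an error $\eps\sigma^2=\eps^{1+4H}$ in $u$.

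The remainder is centered. Its part linear in $z$ integrates to size $\delta$ as long as $H>1/4$. Its quadratic part has size $\sigma^2$ and correlation time $\delta$, so it integrates to size $\sigma^2\delta^{1/2}=\eps^{1+4H}$. This explains $r_\eps$. A centered perturbation of size $r_\eps$ should change the law of $x$ only by $r_\eps^2\le C\delta$, which suggests the order $3$ in law.

\section{Statement of the problem and main results}\label{s:main}

Let $u$ be the maximal mild solution of \eqref{spde}. It is obtained by a pathwise fixed-point argument, and it either exists globally or its norm blows up. Put $a_0=\eps^{-1}P_cu_0$. The corrected amplitude equation is
\begin{equation}\label{amp}
a(T)=a_0+b(T)+\int_0^T\big(A_ca+\eps^{4H}Ka+\cF_c(a)\big)\dd S,
\end{equation}
and $a^0$ denotes the solution without the term $\eps^{4H}Ka$. We set
\[
\psi^K[W](t)=\eps a(\eps^2t)+e^{tL}P_su_0+\eps^{2H+1}P_sW_L(t).
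\]
Replacing $a$ by $a^0$ gives $\psi^0[W]$, the approximation of \cite{BN}. The error of a process $\psi$ is measured by
\[
\err(\psi)=\min\Big\{1,\sup_{t\in[0,T_0\eps^{-2}]}\|u(t)-\psi(t)\|\Big\},
\]
with $\err(\psi)=1$ if $u$ does not exist on the whole interval.

\begin{lemma}[Bounds on the amplitude]\label{l:a}
For $f\in C([0,T_0];\cN)$ and $\eps\in[0,1/2]$, the equation $y=f+\int_0^\cdot G_\eps(y)\dd S$ has a unique solution $y=\sS_\eps f$, and
\[
\|\sS_\eps f\|_\infty\le C(1+\|f\|_\infty)^3,\qquad
\|\sS_\eps f-\sS_\eps\tilde f\|_\infty\le C(1+\|f\|_\infty+\|\tilde f\|_\infty)^6\|f-\tilde f\|_\infty.
\]
The same holds on shorter intervals. The evolution family $U(T,S)$ generated on $\cN$ by $G_\eps'(a(\cdot))$ satisfies $\|U(T,S)\|\le C$ for $0\le S\le T\le T_0$.
\end{lemma}
\begin{proof}
By \eqref{sign} we have $\langle G_\eps'(y)y',y'\rangle\le C\|y'\|^2$ on $\cN$. This bounds $U$ and shows that $G_\eps$ is one-sided Lipschitz. Hence $y_1=\sS_\eps f-f$ and $y_2=y_1-(\sS_\eps\tilde f-\tilde f)$ satisfy almost everywhere
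\[
\partial_T\|y_1\|\le C\|y_1\|+\|G_\eps(f)\|,\qquad
\partial_T\|y_2\|\le C\|y_2\|+\|G_\eps(\sS_\eps\tilde f+f-\tilde f)-G_\eps(\sS_\eps\tilde f)\|.
\]
Gronwall's lemma gives both estimates.
\end{proof}

\paragraph{Residual.}
For $y\in\cN$ define
\[
m(T,y)=G(y+b(T)+z(T))-G_\eps(y+b(T)),\qquad M(T)=\int_0^Tm(S,\cdot)\dd S.
\]
The cubic terms in $y$ cancel. So $M$ takes values in the finite-dimensional space $\cP$ of polynomial maps $\cN\to\cN$ of degree at most two. For a path $f$ in $\cN$ we write $I(f)(T)=\int_0^Tm(S,f(S))\dd S$.

\begin{lemma}[Averaging]\label{l:M}
We have $\|M\|_\infty+\|DM\|_\infty=\cO(r_\eps)$. If $H<1/2$ and $\gamma=(1+H)/2$, then also $\|M\|_{C^\gamma}=\cO(\eps)$.
\end{lemma}
\begin{proof}
Let $0\le S<T\le T_0$ and $\Delta=T-S$. We claim that
\begin{equation}\label{incr}
\|M(T)-M(S)\|_{L^2}\le C\big(\delta\Delta^H+r_\eps\Delta^{1/2}\big).
\end{equation}
Put $\bar y=y+b$. We expand in Wick products, treating $y$ as a constant, and use \eqref{cross} and \eqref{K}. At time $\tau$ this gives
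\begin{align*}
m(\tau,y)={}&(A_c+\sigma^2K)z+3\tau^{2H}\cF_c(z,Q_c)+3\,\wick{\cF_c(\bar y,\bar y,z)}+3\,\wick{\cF_c(\bar y,z,z)}\\
&+\wick{\cF_c(z,z,z)}-6\cF_c(\bar y+z,\Phi^c_\eps(\tau)).
\end{align*}
By \eqref{Phieps}, the last term contributes at most $C\delta\int_S^T(\delta+\tau)^{2H-1}\dd\tau\le C\delta\Delta^H$.

Every coordinate of the other terms is a finite sum of expressions $\phi(\tau)\,\wick{\cB(b,\dots,b,z,\dots,z)}$. Here $b$ occurs $j$ times, $z$ occurs $n\ge1$ times, $j+n\le3$, $\|\cB\|\le C$, and $\phi(\tau)$ is $1$ or $\tau^{2H}$. By decoupling, the second moment of the integral of such an expression is at most $6\mathcal J$, where
\[
\mathcal J=\sigma^{2n}\int_S^T\!\!\int_S^T\phi(\tau)\phi(\tau')\,\mathsf c(\tau,\tau')^j\rho\Big(\frac{\tau-\tau'}\delta\Big)\dd\tau\dd\tau'.
\]
The even function $\rho(t)$ is the contraction of $\cB\otimes\cB$ with $j$ copies of $Q_c$ and $n$ copies of $R(t)$. In particular $|\rho(t)|\le C\|R(t)\|_1^n$. We now apply Lemma~\ref{l:cov} in three cases.

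\emph{Case $n\ge2$.} For $H\ge1/2$ we have $\mathcal J\le C\sigma^4\Delta^2\le C\delta^2\Delta$. For $H<1/2$ the function $\rho$ is integrable, so $\mathcal J\le C\sigma^4\delta\Delta\le Cr_\eps^2\Delta$.

\emph{Case $n=1$, $H\ge1/2$.} Here $\mathcal J\le C\sigma^2\Delta\int_0^\Delta|\rho(s/\delta)|\dd s\le C\delta^2\Delta^{2H}$.

\emph{Case $n=1$, $H<1/2$.} Now $\rho$ is linear in $R$, and therefore $\int_\R\rho=0$. Consequently, every square integrable function $f$ from $\R$ to a Hilbert space satisfies
\begin{equation}\label{oscid}
\iint\langle f(\tau),f(\tau')\rangle\rho\Big(\frac{\tau-\tau'}\delta\Big)\dd\tau\dd\tau'=-\int_0^\infty\rho(s/\delta)\osc_f(s)\dd s,
\end{equation}
where $\osc_f(s)=\int_\R\|f(\tau+s)-f(\tau)\|^2\dd\tau$. We take the $L^2(\Omega)$-valued function $f=\mathbf 1_{[S,T]}\phi\,\beta_1\cdots\beta_j$, with independent scalar fBms $\beta_i$. It is bounded and $H$-H\"older on $[S,T]$. Hence $\osc_f(s)\le C(\Delta s^{2H}\mathbf 1_{s\le T_0}+\min\{s,\Delta\})$. Since $\sigma^2|\rho(s/\delta)|\le C\delta^2(\delta+s)^{2H-2}$, we obtain
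\[
\mathcal J\le C\delta^2\Delta\int_0^{T_0}(\delta+s)^{4H-2}\dd s+C\delta^2\Delta^{2H}\le C\big(r_\eps^2\Delta+\delta^2\Delta^{2H}\big).
\]
This proves \eqref{incr}. Hypercontractivity and Kolmogorov's criterion yield the first assertion.

For $H<1/2$ we have in addition $\|M(T)-M(S)\|_{L^2}\le C\eps\Delta^{1/2+H}$. For $\Delta\le\delta$ this follows from $\|m(\tau,\cdot)\|_{L^2}\le C\sigma$. For $\Delta\ge\delta$ it follows from \eqref{incr} and $r_\eps\le C\eps\delta^H$. A second application of Kolmogorov's criterion completes the proof.
\end{proof}

\paragraph{Approximation.}
By Lemmas~\ref{l:M} and \ref{l:Z}, the random variable
\[
N_\eps=1+\|b\|_\infty+\|z\|_\infty+r_\eps^{-1}\|M\|_\infty
\]
is $\cO(1)$. It depends only on the noise.

\begin{theorem}[Approximation]\label{thm:approx}
There are constants $C_*$ and $n_*$ such that almost surely the following holds for all $u_0\in X$. Put $N=N_\eps+\|u_0\|/\eps$. If $C_*N^{n_*}r_\eps<1$, then $u$ exists on $[0,T_0\eps^{-2}]$, and on this interval
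\[
\|u-\psi^K[W]\|\le C_*N^{n_*}\eps r_\eps,\qquad \|u-\psi^0[W]\|\le C_*N^{n_*}\eps^{\min\{1+4H,3\}}.
\]
In particular, if $u_0=\cO(\eps)$, then
\[
\err(\psi^K[W])=\cO(\eps r_\eps),\qquad\err(\psi^0[W])=\cO(\eps^{\min\{1+4H,3\}}).
\]
\end{theorem}
\begin{proof}
We write $\Pi$ for any quantity of the form $CN^n$. Let $v(T)=\eps^{-1}u(T/\delta)$, $\Psi(T)=\eps^{-1}\psi^K[W](T/\delta)$ and $x=P_cv$. Lemma~\ref{l:a} gives $\|\Psi\|_\infty\le\Pi$. Let $[0,\tau]\subset[0,T_0]$ be the largest interval on which $v$ exists and $\|v-\Psi\|\le1$. The following estimates are taken on $[0,\tau]$, where $\|v\|\le\Pi$.

The mild formulation gives
\begin{equation}\label{stable}
P_s(v-\Psi)(T)=\int_0^Te^{(T-S)L/\delta}P_s(Av+\cF(v))\dd S,
\end{equation}
and this is bounded by $\Pi\delta$. Moreover $P_s\Psi(T)-z(T)=e^{TL/\delta}(P_sv(0)-z(0))$. Thus $\int_0^\tau\|P_sv-z\|\dd S\le\Pi\delta$, and
\[
E(T)=\int_0^T\big(G(v)-G(x+z)\big)\dd S\qquad\text{satisfies}\qquad\|E\|_\infty\le\Pi\delta.
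\]
On $\cN$ we have $x=a_0+b+\int_0^\cdot G(v)\dd S$. It follows that $\|x-b\|_{C^1}\le\Pi$ and
\begin{equation}\label{xeq}
x=\sS_\eps\big(a_0+b+I(x-b)+E\big).
\end{equation}
By \eqref{ibp}, $\|I(x-b)\|_\infty\le\Pi\|M\|_\infty\le\Pi r_\eps$. Since $a=\sS_\eps(a_0+b)$, Lemma~\ref{l:a} yields $\|x-a\|_\infty\le\Pi r_\eps$. Altogether $\|v-\Psi\|_\infty\le\Pi r_\eps$. If the right-hand side is less than $1$, continuity and the blow-up alternative force $\tau=T_0$.

Next, $a=\sS_0(a_0+b+\sigma^2\int_0^\cdot Ka\dd S)$ implies $\|a-a^0\|_\infty\le\Pi\sigma^2$. As $r_\eps+\sigma^2\le C\eps^{\min\{4H,2\}}$, the bound for $\psi^0$ follows.

Finally, let $u_0=\cO(\eps)$. By Markov's inequality the event $\Omega_\eps=\{C_*N^{n_*}r_\eps<1\}$ satisfies $\P(\Omega_\eps^c)\le C_p\eps^p$ for every $p$ and small $\eps$. This gives the last assertion.
\end{proof}

\begin{remark}
The initial data in \cite{BN} satisfy $\|u_0\|\le C\eps^{1-\kappa}$, together with a stronger bound on $P_su_0$. The theorem covers them, at the cost of a factor $\eps^{-n_*\kappa}$ when $\kappa$ is small. No separate condition on $P_su_0$ is needed.
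\end{remark}

\paragraph{Change of the noise.}
From now on $u_0$ is deterministic with $\|u_0\|\le C\eps$. We keep the notation $v$, $x$, $E$ and $\Omega_\eps$ of the last proof. We first show that the error beyond order $\delta$ is caused by the single term
\[
\cR=I(a-b).
\]

\begin{lemma}\label{l:R}
Let $H\le1/4$. On $\Omega_\eps$ we have $x=\sS_\eps(a_0+b+\cR)+\cO(\delta)$. Moreover
\begin{equation}\label{DR}
\|\cR\|_\infty+\sup_{\|h\|\le1}\|D_h\cR\|_\infty=\cO(r_\eps).
\end{equation}
\end{lemma}
\begin{proof}
Let $\gamma=(1+H)/2$ and $f=x-b-E$. By \eqref{xeq},
\[
f-(a-b)=\int_0^\cdot\big(G_\eps(x)-G_\eps(a)\big)\dd S+I(x-b).
\]
The first term is $\cO(r_\eps)$ in $C^1$. The second is $\cO(\eps)$ in $C^\gamma$, by Lemma~\ref{l:M} and \eqref{young1}. Hence \eqref{young2} gives $I(f)-\cR=\cO(\eps^2)$. Also $I(x-b)-I(f)=\cO(\delta)$, because $E=\cO(\delta)$ and $m$ is polynomial in $y$. The first claim now follows from \eqref{xeq} and Lemma~\ref{l:a}.

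The amplitude is a smooth function of $b$, with
\begin{equation}\label{Da}
D_ha(T)=D_hb(T)+\int_0^TU(T,S)G_\eps'(a(S))D_hb(S)\dd S.
\end{equation}
By \eqref{CM}, $\sup_{\|h\|\le1}\|D_ha\|_\infty=\cO(1)$. Since $a-b=a_0+\int_0^\cdot G_\eps(a)\dd S$, both $a-b$ and $D_h(a-b)$ are $\cO(1)$ in $C^1$, uniformly over $\|h\|\le1$. In the notation of Lemma~\ref{l:young},
\[
D_h\cR=I_{D_hM}(a-b)+I_M'(a-b)D_h(a-b).
\]
So \eqref{DR} follows from \eqref{ibp} and Lemma~\ref{l:M}.
\end{proof}

The next lemma is the main step. It gives a divergence free field that moves $b$ by $\cR$ and leaves the stable stochastic convolution almost unchanged. The latter is $\sigma P_sW_L(\cdot/\delta)=\cZ w$, with the linear map $\cZ$ of Lemma~\ref{l:conv}.

\begin{lemma}\label{l:V}
Let $H\le1/4$ and let $Q_c$ be invertible on $\cN$. There is an antisymmetric tensor $\cA\in\bigcap_p\mathbb D^{1,p}(\fH\otimes\fH)$ such that $V=D^*\cA$, with $D^*$ acting on the second factor, satisfies
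\[
\|V\|_\fH=\cO(\eps),\qquad P_c\iota V=\cR+\cO(\delta),\qquad\cZ\iota V=\cO(\delta).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: construction.} With $a=a(S)$ and $z=z(S)$, define $g_S\in\cL(X,\cN)$ by
\[
g_Sy=A_cy+3\cF_c(a,a,y)+3\cF_c(a,z,y)+\cF_c(z,z,y).
\]
Then $g_Sz=G(a+z)-G(a)$. Put $|g_S|_*=\|g_S\|+\|Dg_S\|$, in Hilbert--Schmidt norms. By \eqref{Da}, every moment of $|g_S|_*$ is bounded uniformly in $S$ and $\eps$. Let
\[
\eta^i_S=\sum_n\langle g_SD_nz(S),e_i\rangle h_n\in\fH.
\]
Since $\sum_nD_nz(S)\otimes D_nz(S')=\sigma^2R((S-S')/\delta)$, we have
\begin{equation}\label{eta}
|\langle\eta^i_S,\eta^j_{S'}\rangle|+|\langle D\eta^i_S,D\eta^j_{S'}\rangle|\le|g_S|_*|g_{S'}|_*\,\sigma^2\|R((S-S')/\delta)\|_1.
\end{equation}
Let $\vartheta_S(T)=\min\{1,(T-S)_+/\delta\}$. Lemma~\ref{l:chi} provides a linear map $J:\cN\to Y$ with $P_cJ=\mathrm{Id}$ and deterministic $\chi^i_S\in\fH$ such that
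\begin{equation}\label{chi}
\iota\chi^i_S=\vartheta_SJe_i,\qquad|\langle\chi^i_S,\chi^j_{S'}\rangle|\le C(\delta+|S-S'|)^{-2H}.
\end{equation}
We set $\cA=\cA_1-\cA_2$ and $V_l=D^*\cA_l$, where
\[
\cA_1=\sum_{i=1}^d\int_0^{T_0}\chi^i_S\otimes\eta^i_S\dd S,\qquad\cA_2=\sum_{i=1}^d\int_0^{T_0}\eta^i_S\otimes\chi^i_S\dd S.
\]
By \eqref{eta}, \eqref{chi} and Minkowski's inequality,
\[
\|\cA_l\|_{L^p}^2+\|D\cA_l\|_{L^p}^2\le C_p\,\delta^{-2H}\sigma^2\int_0^{T_0}\!\!\int_0^{T_0}\|R((S-S')/\delta)\|_1\dd S\dd S'\le C_p\delta.
\]
Meyer's inequality gives $\|V\|_\fH=\cO(\eps)$.

\emph{Step 2: the field $V_1$.} Put $F_S=\sum_i(D^*\eta^i_S)e_i$, so that
\begin{equation}\label{V1}
\iota V_1(T)=J\int_0^{T_0}\vartheta_S(T)F_S\dd S.
\end{equation}
Let $\cC_S=\sum_nD_na(S)\otimes D_nz(S)$. The product rule for $D^*$ yields
\begin{align*}
F_S&=g_Sz-\sum_n(D_ng_S)D_nz\\
&=G(a+z)-G(a)-\cF_c(6a+3z,\cC_S)-\sigma^2\cF_c(3a+2z,R(0))\\
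&=m(S,a-b)-\sigma^2\cF_c\big(z,3\Phi^c(0)+2R(0)\big)-\cF_c\big(6a+3z,\cC_S-\sigma^2\Phi^c(0)\big).
\end{align*}
By \eqref{Da} and \eqref{cross},
\[
\cC_S-\sigma^2\Phi^c(0)=-\Phi^c_\eps(S)+\int_0^S\big(U(S,\tau)G_\eps'(a(\tau))\otimes\mathrm{Id}\big)\big(\Phi^c_\eps(S-\tau)-\Phi^c_\eps(S)\big)\dd\tau.
\]
By \eqref{Phieps}, its norm is at most $C(1+\|a\|_\infty)^2\delta(\delta+S)^{2H-1}$. In addition, $\int_0^\cdot z\dd S=\cO(\delta)$ by Lemma~\ref{l:Z}. We conclude that
\[
\sup_S\|F_S\|=\cO(1),\qquad\int_0^\cdot F_S\dd S=\cR+\cO(\delta).
\]
Replacing $\vartheta_S(T)$ by $\mathbf 1_{S\le T}$ changes \eqref{V1} by at most $C\delta\sup_S\|F_S\|$. Therefore $P_c\iota V_1=\cR+\cO(\delta)$. Moreover, \eqref{V1} shows that $\iota V_1$ is $\cO(1)$ in $C^1$. So $\cZ\iota V_1=\cO(\delta)$ by Lemma~\ref{l:conv}.

\emph{Step 3: the field $V_2$.} For $T,T'\in[0,T_0]$ we have
\[
\iota V_2(T)-\iota V_2(T')=D^*\sum_i\int_0^{T_0}y^i_S\otimes\chi^i_S\dd S,\qquad y^i_S=\iota\eta^i_S(T)-\iota\eta^i_S(T')\in Y.
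\]
By \eqref{cross}, $y^i_S$ is obtained by applying $\langle g_S\,\cdot\,,e_i\rangle$ to the second factor of $\Phi_\eps(S-T)-\Phi_\eps(S-T')$. If $\Xi(S)$ denotes the trace norm of this tensor, then $\|y^i_S\|+\|Dy^i_S\|\le|g_S|_*\Xi(S)$. We apply Meyer's inequality with \eqref{chi}, then the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}, and finally \eqref{PhiLq}:
\begin{align*}
\|\iota V_2(T)-\iota V_2(T')\|_{L^p}^2&\le C_p\iint\frac{\Xi(S)\,\Xi(S')}{|S-S'|^{2H}}\dd S\dd S'\\
&\le C_p\|\Xi\|_{L^{1/(1-H)}(\R)}^2\le C_p\delta^2|T-T'|^{2H}.
\end{align*}
By Kolmogorov's criterion, $\iota V_2$ is $\cO(\delta)$ in $C^{\theta'}([0,T_0];Y)$ for any $\theta'\in(\theta,H)$. Thus both $P_c\iota V_2$ and $\cZ\iota V_2$ are $\cO(\delta)$.
\end{proof}

\begin{theorem}[Order three for all $H$]\label{thm:three}
Let $H\in(0,1)$ and let $u_0$ be deterministic with $\|u_0\|\le C\eps$. If $H\le1/4$, suppose that $Q_c$ is invertible on $\cN$. Then for each $\eps$ there is a $Q$-fBm $\hat W$, which is a measurable function of $W$, such that
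\[
\err(\psi^K[\hat W])=\cO(\eps^3).
\]
\end{theorem}
\begin{proof}
For $H>1/4$ take $\hat W=W$. For $H\le1/4$ we apply Lemma~\ref{l:flow} to the tensor $\cA$ of Lemma~\ref{l:V}, with exponent $p=1/\eps$ and accuracy $\delta$. This gives a field $\tilde V$ with $\|\tilde V-V\|_\fH=\cO(\delta)$ and its measure preserving flow $\Theta_s$. By \eqref{CM} and Lemma~\ref{l:conv}, the three bounds of Lemma~\ref{l:V} hold for $\tilde V$ as well. Define the $Q$-fBms
\[
\hat w=w\circ\Theta_1=w+\int_0^1(\iota\tilde V)\circ\Theta_s\dd s,\qquad\hat W(t)=\sigma^{-1}\hat w(\delta t).
\]
Composition with $\Theta_s$ preserves all $L^p$ norms. Therefore
\[
\cZ\hat w=\cZ w+\cO(\delta),\qquad P_c\hat w=b+\int_0^1\cR\circ\Theta_s\dd s+\cO(\delta).
\]
The functional $\cR$ is smooth in the finitely many coordinates moved by the flow. The chain rule and \eqref{DR} give, uniformly in $s\in[0,1]$,
\[
\cR\circ\Theta_s-\cR=\int_0^s(D_{\tilde V}\cR)\circ\Theta_{s'}\dd s'=\cO(\eps r_\eps)=\cO(\delta).
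\]
Hence $P_c\hat w=b+\cR+\cO(\delta)$. By Lemmas~\ref{l:a} and \ref{l:R}, $x=\sS_\eps(a_0+P_c\hat w)+\cO(\delta)$ on $\Omega_\eps$. By \eqref{stable},
\[
P_sv=e^{\cdot L/\delta}P_sv(0)+\cZ\hat w+\cO(\delta)\qquad\text{on }\Omega_\eps.
\]
Adding the two components and multiplying by $\eps$ gives $u-\psi^K[\hat W]=\cO(\eps^3)$ on $\Omega_\eps$. Since $\P(\Omega_\eps^c)$ is smaller than every power of $\eps$, the theorem follows.
\end{proof}

\paragraph{Optimality.}
The following lower bounds hold whenever the coefficients of the leading error terms do not vanish.

\begin{theorem}[Lower bounds]\label{thm:opt}
Let $u_0=\eps a_0$ with $a_0\in\cN$ fixed. Let $\hat W$ be any $Q$-fBm, coupled with $W$ in any way that may depend on $\eps$. In each case below there is $c>0$ such that the bound holds for all small $\eps$.
\begin{itemize}
\item[1)] If $P_s(Aa_0+\cF(a_0))\ne0$, then $\E\err(\psi)\ge c\eps^3$ for $\psi=\psi^0[\hat W]$ and for $\psi=\psi^K[\hat W]$.
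\item[2)] If $H<1/2$ and $Ka_0\ne0$, then $\E\err(\psi^0[\hat W])\ge c\eps^{1+4H}$.
\item[3)] Let $H\le1/4$ and $W=W'+\beta e_*$, where $Le_*=-\lambda e_*$ with $\lambda>0$, and $\beta$ is a scalar fBm independent of $W'$. For $H<1/4$ suppose that $\cF_c(a_0,e_*,e_*)\ne0$. For $H=1/4$ suppose that $q_i\cF_c(a_0,e_i,e_*)\ne0$ for some $i$. Then
\[
\E\err(\psi)\ge c\,\eps r_\eps
\]
for every process $\psi$ such that $P_c\psi$ is a function of $W'$. This includes $\psi^K[W]$ and every approximation whose amplitude is determined by $P_cW$.
\end{itemize}
\end{theorem}
\begin{proof}
In 1) and 2), the difference $u(t)-\psi(t)$ at a given time is $\cO(\eps)$ on $\Omega_\eps$. The truncation in $\err$ is then negligible, and
\begin{equation}\label{mean}
\E\err(\psi)\ge\big\|\E[\mathbf 1_{\Omega_\eps}(u(t)-\psi(t))]\big\|-o(\eps^3).
\end{equation}

1) Fix $t>0$. On $\Omega_\eps$ we have $v(\delta s)=a_0+\cO(\eps^H)$, uniformly in $s\le t$. Both stochastic convolutions are centered. So by \eqref{stable}, the stable part of the expectation in \eqref{mean} equals
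\[
\eps^3\int_0^te^{sL}P_s(Aa_0+\cF(a_0))\dd s+o(\eps^3).
\]
The integral is nonzero if $t$ is small.

2) Let $U_0$ be the evolution family of $G'(a^0(\cdot))$. Linearizing the equation for $a-a^0=\cO(\sigma^2)$ gives
\[
a(T)-a^0(T)=\sigma^2\int_0^TU_0(T,S)Ka^0(S)\dd S+\cO(\sigma^4).
\]
The expectation of the integral does not depend on $\eps$, and it equals $TKa_0+o(T)$ as $T\to0$. Fix $T$ for which it is nonzero. The amplitude of $\psi^0[\hat W]$ has the law of $a^0$. Also $x-a=\cO(r_\eps)$ on $\Omega_\eps$, and $r_\eps=o(\sigma^2)$. Now \eqref{mean} with $t=T/\delta$ proves the claim.

3) By Lemma~\ref{l:R} and $x-a=\cO(r_\eps)$, on $\Omega_\eps$ we have
\[
x-a=\cR+\int_0^\cdot G_\eps'(a)(x-a)\dd S+\cO(\delta).
\]
Variation of constants gives
\[
x(T_0)=a(T_0)+\Lambda+\cO(\delta),\qquad\Lambda=\int_0^{T_0}U(T_0,S)\,m(S,a(S)-b(S))\dd S.
\]
Let $\cG$ be the $\sigma$-field generated by $W'$. Then $b$, $a$ and $U$ are $\cG$-measurable, and $z=z'+\sigma\zeta(\cdot/\delta)e_*$. Here $z'$ is $\cG$-measurable and $\zeta$ is a scalar stationary Ornstein--Uhlenbeck process independent of $\cG$. Denote the covariance function of $\zeta$ by $\rho$.

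Given $\cG$, the variable $\Lambda$ is a Gaussian polynomial of degree at most three. Let $\cV$ be its conditional variance. By hypercontractivity and the Paley--Zygmund inequality, there is $c_0>0$ such that
\[
\P\big(\|\Lambda-y\|^2\ge\cV/2\,\big|\,\cG\big)\ge c_0\qquad\text{for every $\cG$-measurable }y.
\]
Since $\delta=o(r_\eps)$, it suffices to show that $\P(\cV\ge c_1r_\eps^2)$ stays bounded away from zero for some $c_1>0$.

For $n=1,2$, the component of $\Lambda$ in the $n$-th chaos of $\zeta$ is $\sigma^n\int_0^{T_0}f_n(S)\,\wick{\zeta(S/\delta)^n}\dd S$, where
\begin{align*}
f_1(S)&=U(T_0,S)\big[A_ce_*+3\cF_c(a+z',a+z',e_*)+3\sigma^2\rho(0)\cF_c(e_*)\big],\\
f_2(S)&=3U(T_0,S)\cF_c(a+z',e_*,e_*).
\end{align*}
Let $f_n^0$ arise from $f_n$ by replacing $(U,a,z',\sigma)$ with $(U_0,a^0,0,0)$. Then $f_n-f_n^0$ has norm at most $C\sigma$ in $L^2(\Omega\times[0,T_0])$. As $\rho$ is integrable, the replacement changes the component by at most $C\sigma^{n+1}\eps$ in $L^2$. This is $o(r_\eps)$ for $n=2$, and also for $n=1$ when $H=1/4$. It remains to bound from below the conditional variances $\cV_n$ of the modified components. The law of $f_n^0$ does not depend on $\eps$, so we may treat $w$ as fixed.

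For $H<1/4$,
\[
r_\eps^{-2}\cV_2=\frac2\delta\iint\langle f_2^0(S),f_2^0(S')\rangle\rho\Big(\frac{S-S'}\delta\Big)^2\dd S\dd S'\longrightarrow2\|\rho\|_{L^2(\R)}^2\int_0^{T_0}\|f_2^0\|^2\dd S.
\]
The limit is positive almost surely, since $f_2^0$ is continuous, $U_0$ is invertible and hence $f_2^0(0)\ne0$.

For $H=1/4$, extend $f_1^0$ by zero and put $o_s=s^{-1/2}\osc_{f_1^0}(s)$. Identity \eqref{oscid} gives
\[
\cV_1=-\delta^2\int_0^\infty\rho(t)\,t^{1/2}o_{\delta t}\dd t.
\]
For $0\le S<S+s\le T_0$ we have, with a remainder of order $s^{1/2}$ in every $L^p$,
\[
f_1^0(S+s)-f_1^0(S)=6U_0(T_0,S)\cF_c\big(a^0(S),b(S+s)-b(S),e_*\big)+O(s^{1/2}).
\]
In particular $\E o_s\le C\min\{1,s^{-1/2}\}$. By self-similarity and ergodicity of the increments of $b$,
\[
s^{-1/2}\int_{S_1}^{S_2}(b(S+s)-b(S))^{\otimes2}\dd S\to(S_2-S_1)Q_c\qquad\text{in $L^2$ as }s\to0.
\]
Approximating the continuous weights by step functions, we obtain in $L^1(\Omega)$
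\[
o_s\to o_0=36\sum_iq_i\int_0^{T_0}\|U_0(T_0,S)\cF_c(a^0(S),e_i,e_*)\|^2\dd S.
\]
As before, $o_0>0$ almost surely. By \eqref{rhoas}, $\rho(t)\sim-t^{-3/2}/(8\lambda^2)$. The ranges $t\le1$ and $t\ge1/\delta$ contribute $O(\delta^2)$ to $\cV_1$ in $L^1$. The remaining range gives $\cV_1/(\delta^2|\ln\delta|)\to o_0/(8\lambda^2)$ in $L^1$, which completes the proof.
\end{proof}

\begin{remark}
If $P_cW=0$, the amplitude of $\psi^K[\hat W]$ is deterministic for every $\hat W$. For $H<1/4$, part 3) then shows that no choice of $\hat W$ beats $\eps^{2+4H}$. So the nondegeneracy in Theorem~\ref{thm:three} cannot be omitted.
\end{remark}

\begin{remark}[Swift--Hohenberg equation]
Take $X=H^1_{\mathrm{per}}(0,2\pi)$, $L=-(1+\partial_x^2)^2$, $A=\nu\,\mathrm{Id}$ and $\cF(u)=-u^3$. Let
\[
W=\alpha_0\beta_0+\sum_{l\ge1}\alpha_l(\beta_l\cos lx+\tilde\beta_l\sin lx)
\]
with independent scalar fBms and $\sum_l\alpha_l^2l^{2-8\theta}<\infty$ for some $\theta\in[0,H)$. A scalar stationary fractional Ornstein--Uhlenbeck process with rate $\lambda$ has variance $\frac12\Gamma(2H+1)\lambda^{-2H}$. The correction therefore replaces $\nu$ in the amplitude equation by
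\[
\nu-\tfrac32\Gamma(2H+1)\,\eps^{4H}\sum_{l\ne1}\alpha_l^2|l^2-1|^{-4H}.
\]
Let $\alpha_1\alpha_3\ne0$ and $a_0=\cos x$, and take $e_*=\alpha_3\cos3x$. Then $P_s\cF(a_0)=-\frac14\cos3x$ and
\[
\cF_c(a_0,e_*,e_*)=-\tfrac12\alpha_3^2\cos x,\qquad\cF_c(a_0,\cos x,e_*)=-\tfrac14\alpha_3\cos x.
\]
All hypotheses of Theorems~\ref{thm:three} and \ref{thm:opt} hold. For this equation every entry in the last three rows of the table in the introduction is thus the exact order.
\end{remark}

\appendix
\section{Estimates of deterministic integrals and convolutions}

\begin{lemma}\label{l:young}
Let $M:[0,T_0]\to\cP$ be continuously differentiable with $M(0)=0$. Put $I_M(f)(T)=\int_0^T\dot M(S)(f(S))\dd S$, and let $I_M'(f)$ be the derivative with respect to $f$. Then
\begin{equation}\label{ibp}
\begin{aligned}
\|I_M(f)\|_\infty&\le C\|M\|_\infty(1+\|f\|_{C^1})^2,\\
\|I_M'(f)\tilde f\|_\infty&\le C\|M\|_\infty(1+\|f\|_{C^1})\|\tilde f\|_{C^1}.
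\end{aligned}
\end{equation}
For $\gamma\in(1/2,1)$ we also have
\begin{align}
\|I_M(f)\|_{C^\gamma}&\le C\|M\|_{C^\gamma}(1+\|f\|_{C^\gamma})^2,\label{young1}\\
\|I_M(f)-I_M(\tilde f)\|_\infty&\le C\|M\|_{C^\gamma}(1+\|f\|_{C^\gamma}+\|\tilde f\|_{C^\gamma})\|f-\tilde f\|_{C^\gamma}.\label{young2}
\end{align}
The same bounds hold on shorter intervals.
\end{lemma}
\begin{proof}
In coordinates, $I_M(f)$ is a finite sum of integrals $\int P(f)\dd M_P$. Here $P$ is a monomial of degree at most two and $M_P$ is a coefficient of $M$. Integration by parts gives \eqref{ibp}. The other two bounds follow from Young's inequality $\|\int_0^\cdot g\dd M_P\|_{C^\gamma}\le C\|g\|_{C^\gamma}\|M_P\|_{C^\gamma}$, see \cite{Yo}.
\end{proof}

\begin{lemma}\label{l:conv}
Let $\gamma\in(\theta,1]$ and $f\in C^\gamma([0,T_0];Y)$ with $f(0)=0$. The convolution $\int_0^Te^{(T-S)L/\delta}P_s\dd f(S)$, defined as
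\[
\cZ f(T)=e^{TL/\delta}P_sf(T)+\int_0^{T/\delta}k(r)\big(f(T)-f(T-\delta r)\big)\dd r,
\]
satisfies $\|\cZ f\|_\infty\le C\delta^\gamma\|f\|_{C^\gamma}$ in $X$.
\end{lemma}
\begin{proof}
With $t=T/\delta$, the two terms are bounded by $C\delta^\gamma\|f\|_{C^\gamma}$ times $t^{\gamma-\theta}e^{-\mu t}$ and $\int_0^\infty r^{\gamma-1-\theta}e^{-\mu r}\dd r$, respectively.
\end{proof}

\section{On the stationary stochastic convolution}

\begin{lemma}\label{l:Z}
The process $Z$ is stationary and continuous in $X$. Moreover $z=\cO(\eps^H)$ and $\int_0^\cdot z\dd S=\cO(\delta)$.
\end{lemma}
\begin{proof}
Fix $\theta'\in(\theta,H)$. The $L^p$ norm of $\sup_{t\in[0,1]}\|W(t)-W(t-r)\|_Y$ is at most $C_p(r^{\theta'}+r^H)$, which is integrable against $\|k(r)\|$. So $Z$ is continuous and $\sup_{[0,1]}\|Z\|$ has all moments. Stationarity is inherited from the increments of $W$. Summing over unit intervals bounds the $L^p$ norm of $\|z\|_\infty$ by $C_p\sigma\delta^{-1/p}$, and $p$ is arbitrary.

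The integrated form of $\mathrm dZ=LZ\dd t+P_s\dd W$ is
\begin{equation}\label{intZ}
\int_0^tZ\dd s=L^{-1}\big(Z(t)-Z(0)-P_sW(t)\big),
\end{equation}
where $L^{-1}P_s\in\cL(Y,X)$. After rescaling, $\int_0^Tz\dd S=\delta L^{-1}(z(T)-z(0)-P_sw(T))$.
\end{proof}

The decay of the covariance in the scalar case is known from \cite{CKM}. We need it in trace norm.

\begin{lemma}\label{l:cov}
We have $\|R(t)\|_1\le C(1+|t|)^{2H-2}$, and $R$ decays exponentially if $H=1/2$. Furthermore
\begin{equation}\label{Phieps}
\|\Phi_\eps(T)\|_1\le C\delta(\delta+|T|)^{2H-1}.
\end{equation}
If $H<1/2$, then $\int_\R R(t)\dd t=0$ and
\begin{equation}\label{PhiLq}
\big\|\Phi_\eps(\cdot+s)-\Phi_\eps\big\|_{L^{1/(1-H)}(\R)}\le C\delta|s|^H.
\end{equation}
\end{lemma}
\begin{proof}
We have $R(t)=\iint c_{r,r'}(t)\,(k(r)\otimes k(r'))Q\dd r\dd r'$. Here $c_{r,r'}(t)$ is the covariance of the increments of a scalar fBm over $[t-r,t]$ and $[-r',0]$. Always $|c_{r,r'}(t)|\le(rr')^H$. Therefore $R$ is bounded, and for $t\ge1$ the region $r>t/2$ contributes an exponentially small amount. For $r\le t/2$,
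\[
c_{r,r'}(t)=H(2H-1)\int_{t-r}^t\int_{-r'}^0(s-s')^{2H-2}\dd s'\dd s,
\]
which is at most $|2H-1|\,rr'(t/2)^{2H-2}$ in modulus. This proves the bounds on $R$. In the scalar case $k(r)=\lambda e^{-\lambda r}$, $Q=1$, dominated convergence in the same formula shows that the covariance $\rho$ satisfies
\begin{equation}\label{rhoas}
t^{2-2H}\rho(t)\to H(2H-1)\lambda^{-2}\qquad\text{as }t\to\infty.
\end{equation}
For $H<1/2$, the integral $\int_\R R$ is the limit of $t^{-1}\E[(\int_0^tZ\dd s)^{\otimes2}]$. By \eqref{intZ} this is of order $t^{2H-1}$, so the limit is zero.

The quantity $\big||t-r|^{2H}-|t|^{2H}\big|$ is at most $\min\{r^{2H},r|t|^{2H-1}\}$ if $H<1/2$, and at most $Cr(|t|+r)^{2H-1}$ otherwise. Hence $\|\Phi(t)\|_1\le C(1+|t|)^{2H-1}$, which is \eqref{Phieps}.

Finally, let $H<1/2$ and $t\ne0$. We differentiate $\Phi$ under the integral. For $r\le|t|/2$ we use the mean value theorem, and for $r>|t|/2$ we use $\|k(r)\|\le Cr^{-2}$. This gives
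\[
\|\Phi'(t)\|_1\le C|t|^{2H-2}\int_0^\infty r\|k(r)\|\dd r+C\int_{|t|/2}^\infty\big(|t-r|^{2H-1}+|t|^{2H-1}\big)r^{-2}\dd r\le C|t|^{2H-2}.
\]
Thus $\|\Phi_\eps(T+s)-\Phi_\eps(T)\|_1\le C\delta|s||T|^{2H-2}$ for $|T|\ge2|s|$. For $|T|<2|s|$ we use $\|\Phi_\eps(T)\|_1\le C\delta|T|^{2H-1}$ on both terms. Each region has $L^{1/(1-H)}$ norm at most $C\delta|s|^H$.
\end{proof}

\section{Shifts and flows on Wiener space}

\begin{lemma}\label{l:chi}
Let $H<1/2$ and let $Q_c$ be invertible on $\cN$. There are $J\in\cL(\cN,Y)$, independent of $\eps$ and with $P_cJ=\mathrm{Id}$, and elements $\chi^i_S\in\fH$, $S\ge0$, which satisfy \eqref{chi}.
\end{lemma}
\begin{proof}
The processes $\beta_i=q_i^{-1/2}\langle b,e_i\rangle$ are independent scalar fBms. For a constant $c_H>0$, the Gaussian space of $\beta_i$ is isometric to
\[
\big\{f\in L^2(\R,c_H|\omega|^{1-2H}\dd\omega):f(-\omega)=\overline{f(\omega)}\big\}.
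\]
Under this isometry $\beta_i(T)$ corresponds to the Fourier transform of the oriented indicator of $[0,T]$, see \cite{PT}. Let $\chi^i_S$ correspond to $q_i^{-1/2}(2\pi c_H)^{-1}|\omega|^{2H-1}\widehat{\vartheta_S'}(\omega)$. Parseval's identity gives $\E[\beta_i(T)\xi(\chi^i_S)]=q_i^{-1/2}\vartheta_S(T)$. Since
\[
\E[w(T)\beta_i(T')]=\mathsf c(T,T')\,\E[w(1)\beta_i(1)],
\]
it follows that $\iota\chi^i_S=\vartheta_SJe_i$ with $Je_i=q_i^{-1/2}\E[w(1)\beta_i(1)]$. Clearly $P_cJe_i=e_i$.

Elements with different indices $i$ are orthogonal. The Fourier transform of $|\omega|^{2H-1}$ is a multiple of $|s|^{-2H}$, so
\[
|\langle\chi^i_S,\chi^i_{S'}\rangle|\le C\delta^{-2}\int_S^{S+\delta}\!\!\int_{S'}^{S'+\delta}|s-s'|^{-2H}\dd s'\dd s\le C(\delta+|S-S'|)^{-2H}.\qedhere
\]
\end{proof}

The last lemma is an elementary finite-dimensional version of the construction in \cite{HUZ}. We need no limit of flows, because an approximate vector field suffices.

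\begin{lemma}\label{l:flow}
Let $p\ge2$ and $\delta>0$, and let $\cA\in\mathbb D^{1,p}(\fH\otimes\fH)$ be antisymmetric. There are $n\in\mathbb N$ and a field $\tilde V=\sum_{i\le n}\tilde V_ih_i$ with $\|\tilde V-D^*\cA\|_{L^p}\le\delta$, whose components are polynomials in $\xi=(\xi(h_1),\dots,\xi(h_n))$. The flow of $(\tilde V_i)$ on $\R^n$ exists almost everywhere up to time $1$. Acting on $\xi$ and fixing the other coordinates, it defines measure preserving transformations $\Theta_s$, $s\in[0,1]$, of the Wiener space of $w$, and
\[
w\circ\Theta_s=w+\int_0^s(\iota\tilde V)\circ\Theta_{s'}\dd s'.
\]
\end{lemma}
\begin{proof}
Approximate $\cA$ in $\mathbb D^{1,p}$ by $\tilde\cA=\sum_{i,j\le n}\tilde\cA_{ij}(\xi)\,h_i\otimes h_j$ with polynomial entries. After antisymmetrizing we may assume $\tilde\cA_{ij}=-\tilde\cA_{ji}$. By Meyer's inequality, $\tilde V=D^*\tilde\cA$ is as close to $D^*\cA$ as we wish.

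Let $\varphi$ be the standard Gaussian density on $\R^n$. Then $\varphi\tilde V_i=-\sum_j\partial_j(\varphi\tilde\cA_{ij})$, and antisymmetry gives $\operatorname{div}(\varphi\tilde V)=0$. By Liouville's theorem, the local flow $\Theta_s$ is a measure preserving diffeomorphism from its domain onto its image. If $s^*$ denotes the explosion time, it follows that
\[
\E\int_0^{\min\{2,s^*\}}\|\tilde V(\Theta_s\xi)\|\dd s\le2\,\E\|\tilde V(\xi)\|<\infty.
\]
So almost no trajectory explodes before time $2$, and $\Theta_s\xi$ is standard Gaussian for $s\le1$. Finally, $w=w^\perp+\sum_{i\le n}\xi(h_i)\,\iota h_i$ with $w^\perp$ independent of $\xi$. Hence $(w^\perp,\xi)\mapsto(w^\perp,\Theta_s\xi)$ preserves the measure and acts on $w$ as stated.
\end{proof}

\end{document}
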